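\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title{Flipping Non-Crossing Spanning Trees That Share Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T,T'$ be non-crossing spanning trees on $n$ points in convex position, and let $d=|T-T'|$.
Their flip distance $\dist(T,T')$ is the least number of edge exchanges that turn $T$ into $T'$ through non-crossing spanning trees.
Bjerkevik, Kleist, Ueckerdt, and Vogtenhuber proved $\dist(T,T')\le\frac53n-3$.
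They derived this from the bound $\frac53d+\frac23b-\frac43$, in which each of the $b$ common boundary edges is paid for although it is never flipped.
The best bound that charges nothing for common edges has remained $\approx1.95\,d$, due to Bousquet, De Meyer, Pierron, and Wesolek, who also showed that $\frac53d$ flips can be necessary.

We prove that $\dist(T,T')\le\frac95d$ for all $T,T'$, which closes more than half of this gap.
We also prove $\dist(T,T')\le\frac74d+\frac12k$, where $k$ counts the edges of $T-T'$ that join neighboring components of $T\cap T'$.
Our flip sequences keep all common edges and can be found in polynomial time.
Hence they give a $\frac95$-approximation of the flip distance, whose exact computation is NP-hard.
The proof constructs five flip sequences, in some of which the pairing of the edges of $T$ and $T'$ changes along the way, and shows that their lengths add up to at most $9d$.
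\end{abstract}

\section{Introduction}

In a reconfiguration problem, one solution has to be turned into another by small steps, and every intermediate stage has to be a solution as well.
The number of steps can be compared with the size of the instance, which leads to the diameter of the associated flip graph.
It can also be compared with the amount by which the two solutions differ.
The second measure is the relevant one when a large structure needs only a partial update.

We consider this problem for plane trees.
Let $P$ be a set of $n$ points in convex position.
A \emph{tree on $P$} is a spanning tree with pairwise non-crossing straight edges, viewed as a set of edges.
The edges of the convex hull are \emph{boundary edges}, and all other edges are \emph{chords}.
A \emph{flip} replaces one edge of a tree so that the result is again a tree on $P$.
We write $\mathcal F_n$ for the resulting flip graph and $\dist(T,T')$ for the distance in it.
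Throughout, $d=|T-T'|$.
A flip inserts only one edge, so $\dist(T,T')\ge d$.

For a long time, the known bounds on $\diam(\mathcal F_n)$ were $2n-4$ from above~\cite{AF} and $\lfloor\frac32n\rfloor-5$ from below~\cite{HHMMN}.
After sublinear improvements~\cite{ABB,BGNP}, Bousquet, De Meyer, Pierron, and Wesolek~\cite{BDPW} showed that
\begin{equation}\label{eq:bdpw}
  \dist(T,T')\le\tfrac{22+\sqrt2}{12}\,d\approx1.951\,d .
\end{equation}
Bjerkevik, Kleist, Ueckerdt, and Vogtenhuber~\cite{BKUV} then proved $\frac{14}9n-O(1)\le\diam(\mathcal F_n)\le\frac53n-3$.
In its full strength~\cite[Theorem~26]{BKUV}, their upper bound reads
\begin{equation}\label{eq:bkuv}
  \dist(T,T')\le\tfrac53d+\tfrac23b-\tfrac43 ,
\end{equation}
where $b$ is the number of boundary edges in $T\cap T'$.
This is much better than~\eqref{eq:bdpw} for small $b$.
For $b>\frac d2+2$, however, it is worse than the easy bound $2d$.
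The hardest known pairs in terms of $d$ have many common edges: they are glued from copies of a pair on eight points with $d=3$, and they have flip distance $\frac53d$~\cite{BDPW}.
This led to the following question.
It reappears in~\cite[Section~7]{BKUV} as the problem of removing $b$ from~\eqref{eq:bkuv}.

\begin{question}[Bousquet et al.~\cite{BDPW}]\label{q:main}
Is $\dist(T,T')\le\frac53d$ for all trees $T,T'$ on points in convex position?
\end{question}

\paragraph{Our contributions.}
We remove $b$ from~\eqref{eq:bkuv} at the price of raising the coefficient of $d$ by $\frac2{15}$.

\begin{theorem}\label{thm:main}
Let $T,T'$ be trees on points in convex position, and let $d=|T-T'|$. Then
\[
  \dist(T,T')\le\tfrac95\,d .
\]
Moreover, there is a flip sequence of at most this length that keeps all edges of $T\cap T'$ and uses only edges of $T\cup T'$ and boundary edges.
\end{theorem}

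Theorem~\ref{thm:main} improves~\eqref{eq:bdpw} for every $d\ge1$, and it improves~\eqref{eq:bkuv} whenever $b>\frac d5+2$.
To our knowledge, it is the first improvement of the constant in~\eqref{eq:bdpw}.
It does not settle Question~\ref{q:main}, and it gives no new bound on $\diam(\mathcal F_n)$ in terms of $n$ alone.

The same method gives a smaller coefficient when a second parameter is small.
Every edge of $T-T'$ joins two components of the spanning forest $T\cap T'$.
We call the edge \emph{local} if some boundary edge of $P$ joins the same two components.

\begin{theorem}\label{thm:local}
Let $T,T'$ be trees on points in convex position.
If $k$ of the $d$ edges of $T-T'$ are local, then $\dist(T,T')\le\frac74d+\frac12k$.
\end{theorem}

Our proofs are constructive, and $d$ is a lower bound on the flip distance.
This has an algorithmic consequence.

\begin{corollary}\label{cor:approx}
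For trees $T,T'$ on points in convex position, a flip sequence from $T$ to $T'$ of length at most $\frac95\dist(T,T')$ can be computed in polynomial time.
\end{corollary}

\paragraph{Organization of the paper.}
Section~\ref{sec:outline} describes the strategy and states our main tool, Theorem~\ref{thm:tool}.
Section~\ref{sec:sets} defines the sets that appear in it and derives both bounds for trees without common chords.
We prove Theorem~\ref{thm:tool} in Section~\ref{sec:proof} and treat common chords in Section~\ref{sec:chords}.
Section~\ref{sec:discussion} lists what remains open.

\subsection{Related Work}

Bjerkevik, Dorfer, Kleist, Ueckerdt, and Vogtenhuber~\cite{BDKUV} raised the lower bound on $\diam(\mathcal F_n)$ to $\frac{11}7n-o(n)$.
They also proved that computing the flip distance is NP-hard in convex position.

\paragraph{Restricted flips.}
A flip is \emph{compatible} if the two exchanged edges do not cross, and it is a \emph{rotation} if they share an endpoint.
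Aichholzer, Dorfer, and Vogtenhuber~\cite{ADV} bounded the corresponding diameters in convex position by $\frac53n-2$ and $\frac74(n-1)$.
Compatible flip sequences may need length $2d$~\cite{BDPW}, so Theorem~\ref{thm:main} has no analogue for these operations.

\paragraph{Structure of shortest sequences.}
A shortest flip sequence may have to use chords outside $T\cup T'$~\cite{ADKRV1}, and it may even have to remove a common edge~\cite{ADKRV2}.
By Theorem~\ref{thm:main}, doing neither costs a factor of at most $\frac95$.

\section{Outline of Our Approach}\label{sec:outline}

We work in the framework of~\cite{BKUV}.
There, the convex hull is cut open into a line, and each gap between consecutive points is assigned one edge of $T$ and one edge of $T'$.
Such a pair can always be handled in two flips, by parking the first edge on the boundary at its gap.
The task is to handle many pairs in one flip.
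In~\cite{BKUV}, the pairs whose edges both have exactly one endpoint at their gap are split into three classes, each of which can be flipped directly.
Edges with no endpoint at their gap are charged to boundary edges.
Some of these boundary edges are common to both trees, and this causes the term $\frac23b$ in~\eqref{eq:bkuv}.

To avoid that charge, we treat each path of common boundary edges as a single \emph{block}, and we only ask whether an edge has an endpoint in a block next to its gap.
The difficulty is that edges with endpoints in the same block may cross.
It can then happen that no edge can be flipped to its partner, even within one class.
We deal with this by sorting the edges according to their direction and by letting them change partners.
This leads to six sets of gaps $Y_0,\dots,Y_5$, given in Definition~\ref{def:sets}, with the following property.

\begin{theorem}\label{thm:tool}
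Let $T\ne T'$ be trees without common chords on points in convex position.
For each $i\in\{0,\dots,5\}$ there is a flip sequence from $T$ to $T'$ of length at most
\[
  2d-|Y_i|\quad\text{if } i\le 3,
  \qquad\qquad
  2d-|Y_i|+1\quad\text{if } i\in\{4,5\}.
\]
It keeps all edges of $T\cap T'$ and uses only edges of $T\cup T'$ and boundary edges.
\end{theorem}

The sets may overlap, and some gaps lie in none of them.
Nevertheless, a telescoping sum shows that $|Y_1|+\dots+|Y_5|\ge d+2$.
So the five corresponding sequences have total length at most $9d$.
The set $Y_0$ is needed for Theorem~\ref{thm:local}.

\section{Blocks, Sets of Gaps, and the Flip Distance}\label{sec:sets}

Label the points $1,\dots,n$ along the convex hull.
We write an edge as an interval $[\ell,r]$ with $\ell<r$, and we say that it \emph{starts} at $\ell$ and \emph{ends} at $r$.
Edges $[\ell,r]$ and $[\ell',r']$ cross exactly if $\ell<\ell'<r<r'$ or $\ell'<\ell<r'<r$.
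The \emph{gaps} are the numbers $g=i+\frac12$ with $1\le i<n$, and $h_g=[i,i+1]$ is the boundary edge at $g$.
An edge $[\ell,r]$ \emph{covers} $g$ if $\ell<g<r$.

The edges of a tree that cover $g$ are nested.
We call the shortest one \emph{the edge of $g$}.
Thus every edge of the tree that covers $g$ contains the edge of $g$ as an interval.
We use the following facts.

\begin{lemma}[{\cite[Lemmas 7, 12, and 13]{BKUV}}]\label{lem:park}
Let $T$ be a tree on the points $1,\dots,n$.
\begin{enumerate}
\item[(i)] Mapping each gap to its edge is a bijection from the gaps to $T$.
\item[(ii)] Replacing the edge of a gap $g$ by $h_g$ gives a tree, and in it every other gap has the same edge as before.
\end{enumerate}
\end{lemma}

For two trees $T,T'$, we denote the edges of $g$ by $e_g=[\ell_g,r_g]\in T$ and $e'_g=[\ell'_g,r'_g]\in T'$.

\paragraph{Blocks and links.}
A set $Y$ of gaps cuts $\{1,\dots,n\}$ into $|Y|+1$ intervals, the \emph{$Y$-blocks}.
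A \emph{$Y$-tree} is a tree that contains $h_g$ for every gap $g\notin Y$.
By Lemma~\ref{lem:park}(i), its remaining edges are the edges of the gaps in $Y$.
We call them \emph{links}.
Each block is spanned by a path of boundary edges, so the links form a spanning tree on the set of blocks.
In particular, no link has both endpoints in one block.

The edge of a gap $g\in Y$ is \emph{left-tight} if it starts in the block directly to the left of $g$.
It is \emph{right-tight} if it ends in the block directly to the right of $g$.

For the rest of this section, let $T\ne T'$ be trees without common chords.
No tree contains all boundary edges, so we can choose the labeling such that $[1,n]\notin T\cap T'$.
Let
\[
  G=\{g : h_g\notin T\cap T'\}.
\]
Then $|G|=d$, and $T,T'$ are $G$-trees whose links are the edges of $T-T'$ and $T'-T$, respectively.
In this section, blocks, links, and tightness refer to $G$.
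Since $d\ge1$, every block is incident to a link of $T$ and to a link of $T'$.

\begin{observation}\label{obs:tight}
Let $g\in G$.
If a link of $T$ starts in the block directly to the left of $g$, then $e_g$ is left-tight.
If a link of $T$ ends in the block directly to the right of $g$, then $e_g$ is right-tight.
The same holds for $T'$ and $e'_g$.
\end{observation}
\begin{proof}
Such a link leaves the block, so it covers $g$ and therefore contains $e_g$.
\end{proof}

\begin{definition}\label{def:sets}
We define the following subsets of $G$:
\begin{align*}
Y_0&=\{g : \text{no link of $T$ or $T'$ ends in the block directly to the left of $g$}\},\\
Y_1&=\{g : e'_g\text{ is left-tight and } r'_g\le r_g\},\\
Y_2&=\{g : e_g\text{ is left-tight and } r_g\le r'_g\},\\
Y_3&=\{g : \text{no link of $T$ or $T'$ starts in the block directly to the right of $g$}\},\\
Y_4&=\{g : e_g\text{ is left-tight and } e'_g\text{ is right-tight}\},\\
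Y_5&=\{g : e_g\text{ is right-tight and } e'_g\text{ is left-tight}\}.
\end{align*}
\end{definition}

By Observation~\ref{obs:tight}, both edges of a gap in $Y_0$ are left-tight, and both edges of a gap in $Y_3$ are right-tight.
In particular, $Y_0\subseteq Y_1\cup Y_2$.
Note that $Y_1$ does not require $e_g$ to be tight on either side.
This is what allows us to avoid the charge to boundary edges.

\subsection{Upper Bounds on the Flip Distance via Theorem~\ref{thm:tool}}

\begin{lemma}\label{lem:count}
Let $k$ be the number of local edges of $T-T'$. Then
\begin{enumerate}
\item[(i)] $|Y_1|+|Y_2|+|Y_3|+|Y_4|+|Y_5|\ge d+2$, and
\item[(ii)] $|Y_0|+|Y_3|+|Y_4|+|Y_5|\ge d+2-2k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B_0,\dots,B_d$ be the blocks from left to right, and let $g_j$ be the gap between $B_{j-1}$ and $B_j$.
We give each block $B_j$ two labels $t_j,t'_j\in\{0,1\}$ with these properties.
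\begin{enumerate}
\item[(a)] If $t_j=1$, then a link of $T$ starts in $B_j$, and if $t_j=0$, then a link of $T$ ends in $B_j$. The same holds for $t'_j$ and $T'$.
\item[(b)] If $t_j=t'_j=1$, then no link of either tree ends in $B_j$. If $t_j=t'_j=0$, then no link of either tree starts in $B_j$.
\end{enumerate}
Such labels exist.
If no link ends in $B_j$, take $(1,1)$, and if no link starts there, take $(0,0)$.
Otherwise some link starts in $B_j$ and some link ends there.
As both trees have a link at $B_j$, these two links can be chosen from different trees, and we take $(1,0)$ or $(0,1)$ accordingly.

For $j=1,\dots,d$, let
\[
  x_j=t_{j-1}+(1-t_j)\qquad\text{and}\qquad y_j=t'_{j-1}+(1-t'_j).
\]
These numbers lie in $\{0,1,2\}$.
We have $t_0=t'_0=1$ and $t_d=t'_d=0$, and hence
\begin{equation}\label{eq:telescope}
  \sum_{j=1}^d x_j=\sum_{j=1}^d y_j=d+1,
  \qquad\text{so}\qquad
  \sum_{j=1}^d(x_j+y_j-1)=d+2 .
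\end{equation}
Now expand
\[
  x_jy_j=t_{j-1}t'_{j-1}+(1-t_j)(1-t'_j)+t_{j-1}(1-t'_j)+(1-t_j)t'_{j-1}.
\]
If the first or second summand equals $1$, then $g_j$ lies in $Y_0$ or $Y_3$, respectively, by~(b).
If the third or fourth equals $1$, then $g_j$ lies in $Y_4$ or $Y_5$, respectively, by~(a) and Observation~\ref{obs:tight}.
Thus $g_j$ lies in at least $x_jy_j$ of the sets $Y_0,Y_3,Y_4,Y_5$.
Furthermore,
\[
  x_jy_j=(x_j+y_j-1)+(x_j-1)(y_j-1)\ge x_j+y_j-1
\]
unless $\{x_j,y_j\}=\{0,2\}$.
In that case we call $g_j$ \emph{exceptional}, and we have $x_j+y_j-1=1$.

\smallskip
(i) By~\eqref{eq:telescope}, it suffices to show that each $g_j$ lies in at least $x_j+y_j-1$ of the sets $Y_1,\dots,Y_5$.
If $g_j$ is not exceptional, this follows from $Y_0\subseteq Y_1\cup Y_2$.
So let $g=g_j$ be exceptional.

If $x_j=2$, then $e_g$ is tight on both sides.
Either $e'_g$ is right-tight, so that $g\in Y_4$, or it ends beyond $B_j$, so that $g\in Y_2$.
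If $y_j=2$, the same argument with the trees exchanged gives $g\in Y_5$ or $g\in Y_1$.

\smallskip
(ii) By~\eqref{eq:telescope}, it suffices to show that at most $2k$ gaps are exceptional.
If $x_j=2$, then $e_{g_j}$ joins $B_{j-1}$ and $B_j$ and is therefore local.
So at most $k$ indices have $x_j=2$.
Since $\sum_j(x_j-1)=1$, fewer indices have $x_j=0$ than $x_j=2$.
Every exceptional gap has $x_j\in\{0,2\}$, and the claim follows.
\end{proof}

\begin{corollary}\label{cor:nochords}
Theorems~\ref{thm:main} and~\ref{thm:local} hold for trees without common chords.
Both bounds are achieved by sequences that keep all edges of $T\cap T'$ and use only edges of $T\cup T'$ and boundary edges.
\end{corollary}
\begin{proof}
We may assume $T\ne T'$.
By Lemma~\ref{lem:count}(i), the sequences of Theorem~\ref{thm:tool} for $i=1,\dots,5$ have total length at most $10d-(d+2)+2=9d$.
By Lemma~\ref{lem:count}(ii), those for $i=0,3,4,5$ have total length at most $8d-(d+2-2k)+2=7d+2k$.
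In each case, take the shortest sequence.
\end{proof}

\paragraph{An example.}
Let $n=8$, let $[1,2],[3,4],[5,6],[7,8]$ be the common edges, and let
\[
  T-T'=\{[1,4],[1,5],[5,8]\},\qquad T'-T=\{[2,7],[3,6],[3,7]\}.
\]
Every link of $T$ crosses every link of $T'$.
So the first two flips cannot insert a link of $T'$, and $\dist(T,T')\ge5$, as for the eight-point pair of~\cite{BDPW}.
Here $Y_1=\emptyset$, $Y_2=\{g_1\}$, $Y_3=Y_4=\{g_3\}$, and $Y_5=\{g_1,g_2\}$.
Thus Lemma~\ref{lem:count}(i) holds with equality, and each of $Y_2,Y_3,Y_5$ yields a shortest flip sequence.

\section{Proof of Theorem~\ref{thm:tool}}\label{sec:proof}

We prove three lemmas, one for each of the pairs $(Y_1,Y_2)$, $(Y_0,Y_3)$, and $(Y_4,Y_5)$.
In these lemmas, $Y$ is an arbitrary set of gaps, and $T,T'$ are $Y$-trees that may have links in common.
Blocks, links, and tightness refer to $Y$.

\subsection{Moving Right Endpoints to the Left}

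The first lemma cannot be proved by flipping each $e_g$ to $e'_g$.
For instance, take the blocks $\{1,2\},\{3,4\},\{5\}$, with links $[2,4],[2,5]$ in $T$ and $[1,3],[3,5]$ in $T'$.
For both gaps $g$, the edge $e'_g$ crosses the edge of the other gap in $T$.
Still, two flips suffice: first $[2,4]\to[3,5]$, and then $[2,5]\to[1,3]$.
In general, a suitable leaf tells us which edges to exchange.

\begin{lemma}\label{lem:shrink}
Let $T,T'$ be $Y$-trees such that $e'_g$ is left-tight and $r'_g\le r_g$ for all $g\in Y$.
Then there is a flip sequence from $T$ to $T'$ of length at most $|Y|$ that consists of $Y$-trees contained in $T\cup T'$.
\end{lemma}
\begin{proof}
We use induction on $m=|Y|$.
If $m=0$, then $T=T'$.
So let $m\ge1$, and let $B_0,\dots,B_m$ be the blocks from left to right.
The links of $T$ form a tree $\widehat T$ on the blocks, and $\widehat T$ has at least two leaves.
Hence there is a largest $j\in\{1,\dots,m\}$ such that $B_{j-1}$ is a leaf of $\widehat T$.
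Let $e$ be the only link of $T$ at $B_{j-1}$, and let $g$ be the gap between $B_{j-1}$ and $B_j$.
We note:
\begin{itemize}
\item[($*$)] If a link of $T$ has an endpoint strictly between $g$ and $r_g$, then both of its endpoints lie in the interval $(g,r_g]$.
\end{itemize}
Indeed, such a link differs from $e_g$ and does not cross it, so it is properly contained in $e_g$.
As $e_g$ is the shortest edge covering $g$, the link does not cover $g$.

\medskip\noindent\emph{The edge $e_g$ ends in $B_j$.}
Suppose that it ends in $B_q$ with $q>j$.
By~($*$), all neighbors in $\widehat T$ of the blocks $B_j,\dots,B_{q-1}$ are among $B_j,\dots,B_q$.
Choose one of $B_j,\dots,B_{q-1}$ with the largest distance from $B_q$ in $\widehat T$.
It has no neighbor that is farther from $B_q$, so it is a leaf.
Its index lies between $j$ and $m-1$, which contradicts the choice of $j$.

\medskip\noindent\emph{The edge $e$ can be replaced by $e'_g$.}
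By assumption, $e'_g$ starts in $B_{j-1}$ and $r'_g\le r_g$.
So $e'_g$ joins $B_{j-1}$ and $B_j$.
Let $f\in T$ cross $e'_g$.
Then $f$ is a link with an endpoint strictly between $\ell'_g$ and $r'_g$.
If this endpoint were in $B_j$, then by~($*$) both endpoints of $f$ would be in $B_j$, which is impossible.
So it is in $B_{j-1}$, and $f=e$.
Thus $e'_g$ crosses no edge of $T-e$.
Since $B_{j-1}$ is a leaf, $T-e+e'_g$ is a $Y$-tree.

\medskip\noindent\emph{Induction step.}
Let
\[
  U=T-e+h_g\qquad\text{and}\qquad U'=T'-e'_g+h_g .
\]
Both are $(Y\setminus\{g\})$-trees: $U$ because $B_{j-1}$ is a leaf, and $U'$ by Lemma~\ref{lem:park}(ii).
We check that they satisfy the assumption of the lemma.
Let $a\in Y\setminus\{g\}$.
The edge of $a$ in $U'$ is $e'_a$, and it stays left-tight when two blocks are merged.
The edge of $a$ in $U$ may differ from $e_a$.
However, it is an edge of $T$ that covers $a$, so it contains $e_a$ and ends at or after $r_a\ge r'_a$.

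By induction, at most $m-1$ flips lead from $U$ to $U'$ through $(Y\setminus\{g\})$-trees contained in $U\cup U'$.
All of these trees contain $h_g$.
In each of them, replace $h_g$ by $e'_g$.
The results are spanning trees, since both edges join $B_{j-1}$ and $B_j$.
They are non-crossing, since their other edges lie in $(T-e)\cup T'$, and none of these crosses $e'_g$.
We obtain a sequence of $Y$-trees in $T\cup T'$ from $T-e+e'_g$ to $T'$.
If $e\ne e'_g$, we put the flip $e\to e'_g$ in front of it.
\end{proof}

\subsection{Edges in the Same Direction}

In the second lemma, every edge is flipped to its partner, and only the order matters.

\begin{lemma}\label{lem:same}
Let $T,T'$ be $Y$-trees.
Suppose that for every $g\in Y$, both $e_g$ and $e'_g$ are right-tight, and no link of $T$ or $T'$ starts strictly between $g$ and $\max\{r_g,r'_g\}$.
Then there is a flip sequence from $T$ to $T'$ of length at most $|Y|$ that consists of $Y$-trees contained in $T\cup T'$.
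\end{lemma}
\begin{proof}
Call $g\in Y$ \emph{shrinking} if $\ell_g\le\ell'_g$, and \emph{growing} otherwise.
We replace $e_g$ by $e'_g$, first for the shrinking gaps from left to right, and then for the growing gaps from right to left.

Both $e_g$ and $e'_g$ join the block directly to the right of $g$ to a block further left.
So at each stage, every block but the first is joined to an earlier block, and we have a spanning tree.
To rule out crossings, we show that if $e_g$ crosses $e'_a$ for distinct $g,a\in Y$, then $g$ is treated before $a$.

\medskip\noindent\emph{Case $\ell_g<\ell'_a<r_g<r'_a$.}
Right-tightness gives $g<a$.
The link $e'_a$ does not start between $g$ and $r_g$, so $\ell'_a<g$.
Hence $e'_a$ covers $g$ and contains $e'_g$.
This gives $\ell'_g\ge\ell'_a>\ell_g$.
So $g$ is shrinking, and it is treated before every gap to its right.

\medskip\noindent\emph{Case $\ell'_a<\ell_g<r'_a<r_g$.}
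Right-tightness gives $a<g$.
The link $e_g$ does not start between $a$ and $r'_a$, so $\ell_g<a$.
Hence $e_g$ covers $a$ and contains $e_a$.
This gives $\ell_a\ge\ell_g>\ell'_a$.
So $a$ is growing, and it is treated after every gap to its right.
\end{proof}

\subsection{Edges in Opposite Directions}

In the third lemma, we spend one extra flip on the boundary edge $[1,n]$ and shift the pairing by one position.
This edge is also used as a temporary edge in the work of Aichholzer, Dorfer, and Vogtenhuber on compatible flips~\cite{ADV}.

\begin{lemma}\label{lem:opposite}
Let $T,T'$ be $Y$-trees such that $e_g$ is left-tight and $e'_g$ is right-tight for all $g\in Y$.
Then there is a flip sequence from $T$ to $T'$ of length at most $|Y|+1$ that consists of $Y$-trees contained in $T\cup T'\cup\{[1,n]\}$.
\end{lemma}
\begin{proof}
We may assume that $Y$ is non-empty.
Let $g_1<\dots<g_m$ be its gaps, and let $B_0,\dots,B_m$ be the blocks.
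The edge $e_{g_i}$ joins $B_{i-1}$ to a later block, and $e'_{g_i}$ joins $B_i$ to an earlier block.
For $j=1,\dots,m$, let
\[
  U_j=\{h_g : g\notin Y\}\;\cup\;\{e'_{g_i} : i<j\}\;\cup\;\{e_{g_i} : i>j\}\;\cup\;\{[1,n]\}.
\]
The edges $e'_{g_i}$ with $i<j$ form a tree on the blocks $B_0,\dots,B_{j-1}$.
The edges $e_{g_i}$ with $i>j$ form a tree on the blocks $B_j,\dots,B_m$.
These two parts lie on different sides of $g_j$, so they do not cross, and the boundary edge $[1,n]$ joins them.
Hence $U_j$ is a $Y$-tree.
Consecutive trees in $T,U_1,\dots,U_m,T'$ are equal or differ by one flip.
\end{proof}

\subsection{Putting Things Together}

\begin{proof}[Proof of Theorem~\ref{thm:tool}]
Let $G$ be as in Section~\ref{sec:sets}, and let $Y=Y_i$.
In both trees, replace the edge of each $g\in G\setminus Y$ by $h_g$, one gap at a time.
By Lemma~\ref{lem:park}(ii), this takes at most $2(d-|Y|)$ flips in total.
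It produces $Y$-trees $T_Y$ and $T'_Y$ in which each $g\in Y$ still has the edges $e_g$ and $e'_g$.
Every $Y$-block is a union of $G$-blocks.
So an edge that is left-tight or right-tight with respect to $G$ is also so with respect to $Y$.

Therefore Lemma~\ref{lem:shrink} applies to $(T_Y,T'_Y)$ if $i=1$, and to $(T'_Y,T_Y)$ if $i=2$.
Likewise, Lemma~\ref{lem:opposite} applies to $(T_Y,T'_Y)$ if $i=4$, and to $(T'_Y,T_Y)$ if $i=5$.

Let $i=3$ and $g\in Y$.
Both $r_g$ and $r'_g$ lie in the $G$-block directly to the right of $g$, and no link of $T$ or $T'$ starts in that block.
The links of $T_Y$ and $T'_Y$ are among those of $T$ and $T'$, so Lemma~\ref{lem:same} applies.
The case $i=0$ is the mirror image of the case $i=3$.

We go from $T$ to $T_Y$, then to $T'_Y$, and then to $T'$, reversing sequences where necessary.
The middle part has length at most $|Y|$ for $i\le3$ and at most $|Y|+1$ for $i\in\{4,5\}$.
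This gives the claimed lengths.
All trees along the way are $G$-trees, so they contain $T\cap T'$.
Their edges lie in $T\cup T'$ or on the boundary.
\end{proof}

\section{Keeping Common Chords -- Proof of Theorems~\ref{thm:main} and~\ref{thm:local}}\label{sec:chords}

As in~\cite{BDPW,BKUV}, we cut the instance along its common chords.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:local}]
We show by induction on $n$ that each of the two bounds is achieved by a sequence that keeps $T\cap T'$ and uses only edges of $T\cup T'$ and boundary edges.
If there is no common chord, this is Corollary~\ref{cor:nochords}.

Otherwise, let $uv$ be a common chord.
Let $P_1$ and $P_2$ be the point sets on its two sides, each including $u$ and $v$.
Both have fewer than $n$ points.
The trees on $P$ that contain $uv$ are exactly the unions of a tree on $P_1$ and a tree on $P_2$ that both contain $uv$.
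Let $T_i,T'_i$ be the restrictions of $T,T'$ to $P_i$, and let $d_i,k_i$ be their parameters.
Then $d_1+d_2=d$.

Every boundary edge of $P_i$ other than the common edge $uv$ is a boundary edge of $P$.
Moreover, every component of $T_i\cap T'_i$ lies in a component of $T\cap T'$.
So a local edge of $T_i-T'_i$ is a local edge of $T-T'$, and $k_1+k_2\le k$.

By induction, there are suitable sequences from $T_1$ to $T'_1$ and from $T_2$ to $T'_2$.
They keep $uv$, so we can perform them on $P$ one after the other.
Their lengths add up to at most $\frac95d$ for Theorem~\ref{thm:main}, and to at most $\frac74d+\frac12k$ for Theorem~\ref{thm:local}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:approx}]
Cut along all common chords.
In each part, compute $Y_1,\dots,Y_5$ from Definition~\ref{def:sets}, build the five sequences of Section~\ref{sec:proof}, and keep the shortest.
Each step takes polynomial time; in particular, the proof of Lemma~\ref{lem:shrink} makes only one recursive call.
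The resulting sequence has length at most $\frac95d\le\frac95\dist(T,T')$.
\end{proof}

\section{Discussion and Open Problems}\label{sec:discussion}

Together with the lower bound of~\cite{BDPW}, Theorem~\ref{thm:main} gives
\[
  \frac53\;\le\;\sup_{T\ne T'}\frac{\dist(T,T')}{|T-T'|}\;\le\;\frac95 ,
\]
where the supremum ranges over all pairs of trees on points in convex position.
The gap between the two bounds has shrunk from about $0.28$ to $\frac2{15}\approx0.13$.
We were not able to close it, and Question~\ref{q:main} remains open.

We average over five sequences, whereas the constant $\frac53$ in~\cite{BKUV} comes from three classes.
Our proof shows where the two extra sequences are spent.
Sorting the edges by direction gives the four sets $Y_0,Y_3,Y_4,Y_5$, and hence the coefficient $\frac74$ of Theorem~\ref{thm:local}.
The fifth sequence is needed only for the exceptional gaps in the proof of Lemma~\ref{lem:count}.
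A natural intermediate goal is therefore to remove the term $\frac12k$ from Theorem~\ref{thm:local}.

Finally, no analysis that compares a flip sequence only with $d$ can prove an approximation ratio below $\frac53$.
Is there an efficiently computable lower bound on the flip distance that leads to a smaller ratio?

\begin{thebibliography}{10}

\bibitem{ABB}
O.~Aichholzer, B.~Ballinger, T.~Biedl, M.~Damian, E.~D. Demaine, M.~Korman, A.~Lubiw, J.~Lynch, J.~Tkadlec, and Y.~Uno.
Reconfiguration of non-crossing spanning trees.
arXiv:2206.03879, 2022.

\bibitem{ADKRV1}
O.~Aichholzer, J.~Dorfer, P.~Kramer, C.~Rieck, and B.~Vogtenhuber.
Structural properties of shortest flip sequences between plane spanning trees.
arXiv:2603.05205, 2026.

\bibitem{ADKRV2}
O.~Aichholzer, J.~Dorfer, P.~Kramer, C.~Rieck, and B.~Vogtenhuber.
Counterexamples to the happy edge conjecture in plane spanning trees.
arXiv:2611.05300, 2026.

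\bibitem{ADV}
O.~Aichholzer, J.~Dorfer, and B.~Vogtenhuber.
Constrained flips in plane spanning trees.
In \emph{Graph Drawing and Network Visualization (GD)}, 2025. arXiv:2508.15520.

\bibitem{AF}
D.~Avis and K.~Fukuda.
Reverse search for enumeration.
\emph{Discrete Applied Mathematics}, 65(1--3):21--46, 1996.

\bibitem{BDKUV}
H.~B. Bjerkevik, J.~Dorfer, L.~Kleist, T.~Ueckerdt, and B.~Vogtenhuber.
Flip distance of non-crossing spanning trees: NP-hardness and improved bounds.
In \emph{Symposium on Computational Geometry (SoCG)}, LIPIcs 367, article 16, 2026. arXiv:2603.22262.

\bibitem{BKUV}
H.~B. Bjerkevik, L.~Kleist, T.~Ueckerdt, and B.~Vogtenhuber.
Flipping non-crossing spanning trees.
In \emph{Symposium on Discrete Algorithms (SODA)}, pages 2313--2325, 2025.
Statement numbers refer to arXiv:2410.23809.

\bibitem{BDPW}
N.~Bousquet, L.~De Meyer, T.~Pierron, and A.~Wesolek.
Reconfiguration of plane trees in convex geometric graphs.
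In \emph{Symposium on Computational Geometry (SoCG)}, LIPIcs 293, pages 22:1--22:17, 2024. arXiv:2310.18518.

\bibitem{BGNP}
N.~Bousquet, V.~Gledel, J.~Narboni, and T.~Pierron.
A note on the flip distance between non-crossing spanning trees.
\emph{Computing in Geometry and Topology}, 2(1):8:1--8:7, 2023.

\bibitem{HHMMN}
C.~Hernando, F.~Hurtado, A.~M\'arquez, M.~Mora, and M.~Noy.
Geometric tree graphs of points in convex position.
\emph{Discrete Applied Mathematics}, 93(1):51--66, 1999.

\end{thebibliography}

\end{document}
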